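# Fixpoints, duality and the size of quantum suplattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenča and Lindenhovius showed that the fixpoints of one monotone endomap of a quantum suplattice form a quantum suplattice. We extend this to commuting families of maps parametrized by an arbitrary quantum set, and we prove a sharp converse. We show that every quantum suplattice, and hence every such fixpoint set, is either a classical chain or has at least continuum many atoms. A single atom of dimension at least 3 forces atoms of unbounded dimension. The main tool is a representation theorem for quantum suplattices, which also proves the conjecture that they form a ∗-autonomous category.

## 1. Introduction

### Previous results

Quantum suplattices were introduced by Jenča and Lindenhovius [JL], building on quantum sets [K] and quantum posets [KLM]. Their quantum Knaster–Tarski theorem [JL, Theorem 11.4] says that $\mathrm{Fix}(F)$ is a quantum suplattice for each monotone endomap $F$ of a quantum suplattice.

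They also showed that the four-element Boolean algebra is not a quantum suplattice. They expected every complete lattice to be the poset of one-dimensional atoms of some quantum suplattice [JL, §12], and they conjectured that $\mathbf{qSup}$ is ∗-autonomous [JL, Conjecture 13.3]. Their sequel [JL2] treats internal orders and power objects. To my knowledge, the results just listed have not been improved and both questions have remained open.

For ordinary lattices, Tarski [T] proved a fixpoint theorem for commuting families, and Davis [Dav] proved the converse of the Knaster–Tarski theorem. A Knaster–Tarski theorem for a single endofunctor of a complete quantale-enriched category is [GLNR, Theorem 2.16].

### New results

Let $\mathcal P$ be a trivially ordered quantum set and $\mathcal Y$ a quantum poset. A monotone function $F:\mathcal P\times\mathcal Y\to\mathcal Y$ is a *commuting quantum family* if
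$$F(I_{\mathcal P}\times F)=F(I_{\mathcal P}\times F)(\sigma\times I_{\mathcal Y}),$$
where $\sigma$ is the flip of $\mathcal P\times\mathcal P$. Let $\mathrm{Fix}(F)$ be the largest subset $\mathcal Z\subseteq\mathcal Y$ such that $F$ agrees on $\mathcal P\times\mathcal Z$ with the projection $\pi:\mathcal P\times\mathcal Y\to\mathcal Y$.

**Theorem A.** *For every commuting quantum family $F$ on a quantum suplattice, $\mathrm{Fix}(F)$ exists and is a quantum suplattice in the induced order.*

The theorem of [JL] is the case $\mathcal P=\mathbf 1$. In general, $F$ does not come from any set of endomaps of $\mathcal Y$.

We will characterize quantum suplattices by the existence of joins with operator coefficients. We call a quantum poset a *quantum lattice* if it has finite joins and meets of this kind (Section 2). It has the *fixpoint property* if $\mathrm{Fix}(F)\ne\emptyset$ for all monotone endomaps $F$. Write $\mathcal Y^H$ for the internal hom of quantum posets from a trivially ordered atom $H$ to $\mathcal Y$.

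**Theorem B.** *A quantum lattice $\mathcal Y$ is a quantum suplattice if and only if $\mathcal Y^{\mathbb C^n}$ has the fixpoint property for every $n\geq1$. No finite set of values of $n$ suffices. In particular, the verbatim quantization of Davis's theorem is false.*

Write $\underline L$ for the quantum poset associated with an ordinary poset $L$.

**Theorem C.** *Every quantum suplattice satisfies exactly one of the following, and all three cases occur.*

1. *It is isomorphic to $\underline L$ for a complete chain $L$.*
2. *All its atoms have dimension at most $2$, and at least $2^{\aleph_0}$ have dimension $2$.*
3. *For some $d\ge3$ and every $m\ge1$, it has at least $2^{\aleph_0}$ atoms of dimension $md$.*

*Moreover, $\underline L$ is a quantum suplattice if and only if $L$ is a complete chain. Every complete lattice is the poset of one-dimensional atoms of some quantum suplattice.*

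Let $\mathbf{FdOS}$ be the category of nonzero finite-dimensional Hilbert spaces with subspaces of operators as morphisms.

**Theorem D.** *The category $\mathbf{qSup}$ is equivalent to the category of $\mathbf{Sup}$-enriched functors $\mathbf{FdOS}\to\mathbf{Sup}$. It is ∗-autonomous, with unit and dualizing object $\underline 2$ and duality $\mathcal X\mapsto\mathcal X^*$. Its tensor product satisfies $\mathrm{qPow}(\mathcal X)\boxtimes\mathrm{qPow}(\mathcal Y)\cong\mathrm{qPow}(\mathcal X\times\mathcal Y)$.*

Two formal ingredients of Theorem D are known: the correspondence between cocomplete quantaloid-enriched categories and modules [S], and the duality of module categories [JT, D2]. The step that makes them applicable here is that every module is realized by a quantum poset (Lemma 2).

## 2. Quantum posets through their points

All Hilbert spaces are nonzero and finite-dimensional. A quantum set is a set of Hilbert spaces, called its atoms. A relation $S:\mathcal X\to\mathcal Y$ is a family of subspaces $S(X,Y)\subseteq L(X,Y)$ indexed by pairs of atoms. Relations are composed as matrices and ordered by inclusion. The product $\times$ is the atomwise tensor product.

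A function is a relation $F$ with $F^\dagger F\ge I$ and $FF^\dagger\le I$. An order is a relation $R$ with $RR\le R$ and $R\wedge R^\dagger=I$. A function is monotone if $R_{\mathcal X}\le F^\dagger R_{\mathcal Y}F$. For any function $F$,
$$FS\le T\iff S\le F^\dagger T,\qquad SF^\dagger\le T\iff S\le TF.\tag{1}$$
Functions $F\le G$ are equal, since $G\le GF^\dagger F\le GG^\dagger F\le F$.

We identify $H$ with the quantum set whose only atom is $H$, and an operator $a$ with the relation $\mathbb Ca$.

**Systems.** A *system* $M$ consists of a set $M(H)$ for each $H$ and a subspace $\hom(x,y)\subseteq L(H,K)$ for all $x\in M(H)$, $y\in M(K)$. We require that $1\in\hom(x,x)$, that these spaces are closed under composition, and that the preorder
$$x\sqsubseteq y\iff 1\in\hom(x,y)$$
on each $M(H)$ is antisymmetric. Put
$$E(x,y)=\hom(x,y)\cap\hom(y,x)^\dagger .$$
Call $x$ *irreducible* if $E(x,x)=\mathbb C1$. A *functor* $f:M\to M'$ is a family of maps $M(H)\to M'(H)$ with $\hom(x,y)\subseteq\hom(fx,fy)$.

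Let $x_i\in M(H_i)$ and $a_i\in L(H_i,H)$. The *join* of the family $(x_i,a_i)$ is an element $z\in M(H)$ such that, for all $y$ and $b$,
$$b\in\hom(z,y)\iff ba_i\in\hom(x_i,y)\text{ for all }i.$$
Dually, for $a_i\in L(H,H_i)$, the *meet* $z$ satisfies $b\in\hom(y,z)$ if and only if $a_ib\in\hom(y,x_i)$ for all $i$. Joins and meets are unique when they exist. Write $a_*x$ for the join of the single pair $(x,a)$. If $a$ is invertible, then
$$a\in\hom(x,a_*x),\qquad a^{-1}\in\hom(a_*x,x).\tag{2}$$

**Points.** For a quantum poset $(\mathcal X,R)$, let $\mathcal X(H)$ be the set of functions $H\to\mathcal X$, called *points*, and put $\hom(x,y)=y^\dagger Rx$. Each atom $X$ gives an inclusion $j_X\in\mathcal X(X)$. The elements of $\mathcal X(\mathbb C)$ correspond to the one-dimensional atoms. An atom $X$ *occurs in* $y\in\mathcal X(H)$ if $y(H,X)\ne0$.

**Lemma 1.**

(a) *The points of $\mathcal X$ form a system, and $E(x,y)=y^\dagger x$. In particular, $y(H,X)=E(y,j_X)$.*

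(b) *For a Hilbert space $P$, the formula $f(x)=F(I_P\times x)$ gives a bijection between monotone functions $F:P\times\mathcal X\to\mathcal Y$ and families of maps $f:\mathcal X(H)\to\mathcal Y(P\otimes H)$ satisfying $1\otimes\hom(x,y)\subseteq\hom(fx,fy)$. In particular, monotone functions $\mathcal X\to\mathcal Y$ correspond to functors.*

(c) *A point $y$ is the join of the pairs $(j_X,a^\dagger)$ and the meet of the pairs $(j_X,a)$, where $X$ ranges over atoms and $a\in y(H,X)$. If $X$ occurs in $y$, some $a\in y(H,X)$ satisfies $aa^\dagger=1$. Then $j_X$ is the join of $(y,a)$ and the meet of $(y,a^\dagger)$.*

*Proof.* (a) We have $1\in x^\dagger x\le x^\dagger Rx$ and $z^\dagger Ry\,y^\dagger Rx\le z^\dagger Rx$. By (1), the map $S\mapsto y^\dagger Sx$ is a right adjoint, so it preserves intersections. Hence $E(x,y)=y^\dagger(R\wedge R^\dagger)x=y^\dagger x$. If this space contains $1$, then $y\le x$ by (1), so $y=x$.

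(b) If $F$ is monotone, then
$$\hom(fx,fy)\ge(I\times y)^\dagger(I\times R)(I\times x)=1\otimes\hom(x,y).$$
Conversely, given $f$, we must define $F$ to be $f(j_X)$ on the atom $P\otimes X$. This is a function, and the hypothesis on $f$, applied to atoms, says that it is monotone. By (a), $1\otimes j_X^\dagger x\subseteq f(j_X)^\dagger f(x)$. Therefore
$$F(I\times x)=\bigvee_X f(j_X)(1\otimes j_X^\dagger x)\le f(x).$$
Both sides are functions, so they are equal.

(c) Since $1\in y^\dagger y$, there is a finite sum $1=\sum_k a_k^\dagger a_k'$ with $a_k,a_k'\in E(y,j_{X_k})$. The join and meet properties of $y$ follow by writing $b=\sum(ba_k^\dagger)a_k'$ and $b=\sum a_k^\dagger(a_k'b)$, respectively. Since $yy^\dagger\le I$, any nonzero $a\in y(H,X)$ can be scaled so that $aa^\dagger=1$. The last two claims follow from $b=(ba)a^\dagger$ and $b=a(a^\dagger b)$. ∎

A *quantum lattice* is a quantum poset whose system of points has joins and meets of all finite families, including empty ones.

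**Lemma 2.** *Every system with finite joins is isomorphic to the system of points of a quantum poset.*

*Proof.* The spaces $E(x,y)$ are closed under composition and adjoints. So $E(x,x)$ is a finite-dimensional C\*-algebra. A nonzero element of $E(s,t)$, for irreducible $s$ and $t$, is a multiple of a unitary. Thus $E(s,t)\neq0$ is an equivalence relation on irreducibles. By (2), elements can be transported along unitaries. We can therefore choose a set of representatives $s\in M(H_s)$ with the spaces $H_s$ pairwise distinct.

Let $\mathcal X$ have atoms $H_s$, and put $R(H_s,H_t)=\hom(s,t)$. This is an order, since $E(s,s)=\mathbb C1$ and $E(s,t)=0$ for $s\ne t$.

Let $x\in M(H)$, and let $v$ be an isometry such that $vv^\dagger$ is a minimal projection of $E(x,x)$. Put $x'=(v^\dagger)_*x$. Then $v^\dagger\in\hom(x,x')$, and $v\in\hom(x',x)$ because $vv^\dagger\in\hom(x,x)$. Hence $v\in E(x',x)$ and $E(x',x')=v^\dagger E(x,x)v=\mathbb C1$. Since $1$ is a sum of minimal projections,
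$$1\in\sum_sE(s,x)E(x,s).\tag{3}$$

Define $\hat x:H\to\mathcal X$ by $\hat x(H,H_s)=E(x,s)$. Then $\hat x\hat x^\dagger\le I$, and $\hat x^\dagger\hat x\ge I$ by (3). So $\hat x$ is a point. Applying (3) to both $x$ and $y$ gives
$$\hat y^\dagger R\hat x=\sum_{s,t}E(t,y)\hom(s,t)E(x,s)=\hom(x,y).$$
Thus $x\mapsto\hat x$ preserves hom spaces, and it is injective by antisymmetry.

For surjectivity, let $p:H\to\mathcal X$ be a point, and put $p_s=p(H,H_s)$. For $s\ne t$ we have $p_tp_s^\dagger=0$, so the subspaces $p_s^\dagger H_s\subseteq H$ are mutually orthogonal. Only finitely many $p_s$ are therefore nonzero. Let $x$ be the join of the pairs $(s,a^\dagger)$, with $a$ running through a basis of each $p_s$. Then $p_s^\dagger\subseteq\hom(s,x)$. Also $p_tp_s^\dagger\subseteq I(H_s,H_t)\subseteq\hom(s,t)$, so $p_t\subseteq\hom(x,t)$. Hence $p\le\hat x$, and $p=\hat x$. ∎

## 3. The representation theorem

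We use the following facts from [JL, Theorem 4.4, Definition 8.1, Lemma 8.2 and Theorem 8.4], taking adjoints where convenient.

* The down-set poset $\mathcal D=\mathrm{qDwn}(\mathcal X,R)$ has a membership relation $\mathsf m:\mathcal X\to\mathcal D$. The map $u\mapsto W_u=u^\dagger\mathsf m$ is a bijection from $\mathcal D(H)$ onto the relations $W:\mathcal X\to H$ with $WR=W$.
* The order $R_{\mathcal D}$ is the largest relation $T$ with $T\mathsf m\le\mathsf m$. The embedding ${\downarrow}:\mathcal X\to\mathcal D$ satisfies ${\downarrow}^\dagger\mathsf m=R$.
* By definition, $\mathcal X$ is a quantum suplattice if some function $S:\mathcal D\to\mathcal X$ satisfies $RS={\downarrow}^\dagger R_{\mathcal D}$.
* A monotone function $F:\mathcal X\to\mathcal Y$ between quantum suplattices is a homomorphism if and only if $R_{\mathcal Y}F=G^\dagger R_{\mathcal X}$ for some function $G$.

By (1), the first two facts give
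$$\hom(u,v)=\{b:bW_u\le W_v\},\qquad W_{{\downarrow}y}=y^\dagger R.\tag{4}$$

Testing on points, the equation $R_{\mathcal Y}F=G^\dagger R_{\mathcal X}$ is equivalent to
$$\hom(fx,y)=\hom(x,gy)\quad\text{for all }x,y.\tag{5}$$
Any families of maps $f,g$ satisfying (5) are functors. Indeed, composing $a\in\hom(x,x')$ with $1\in\hom(x',gfx')$ gives $a\in\hom(fx,fx')$, and the argument for $g$ is dual. By Lemma 1(b), they come from monotone functions.

A *module* is a family of complete lattices $M(H)$ with supremum-preserving maps $a_*:M(H)\to M(K)$, functorial in $a\in L(H,K)$, such that each set
$$\hom(x,y)=\{a:a_*x\sqsubseteq y\}$$
is a linear subspace. Module maps preserve suprema and commute with every $a_*$. The formula $A_*x=\bigvee_{a\in A}a_*x$ identifies modules with $\mathbf{Sup}$-enriched functors $\mathbf{FdOS}\to\mathbf{Sup}$.

A module is a system with joins $\bigvee_i(a_i)_*x_i$ and meets $\bigwedge_i a_i^*x_i$, where $a^*$ denotes the right adjoint of $a_*$. Conversely, a system with all joins is a module. Its suprema are the joins of families $(x_i,1)$. The identities $b_*a_*x=(ba)_*x$ and $a_*\bigvee x_i=\bigvee a_*x_i$ hold because in each case both sides have the same hom space into every $y$.

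**Proposition 3.** *A quantum poset is a quantum suplattice if and only if its system of points has all joins. Taking points is an equivalence from $\mathbf{qSup}$ to the category of modules.*

*Proof.* Suppose $S$ exists, and let $(x_i,a_i)$ be a family. Choose $u$ with $W_u=\bigvee_i a_ix_i^\dagger R$. By (4), (5) and (1),
$$b\in\hom(Su,y)\iff \forall i:\ ba_ix_i^\dagger R\le y^\dagger R\iff\forall i:\ ba_i\in y^\dagger Rx_i .$$
So $Su$ is the join.

Conversely, suppose all joins exist. For $u\in\mathcal D(H)$, let $s(u)$ be the join of all pairs $(j_X,a)$ with $a\in W_u(X,H)$. Since $W_u$ is the supremum of the corresponding relations $aj_X^\dagger$,
$$\hom(s(u),y)=\{b:bW_u\le y^\dagger R\}=\hom(u,{\downarrow}y).$$
This is an instance of (5), so $s$ comes from the required function $S$.

A functor $f$ satisfying (5) preserves joins, directly from their definition, so it is a module map. Conversely, a module map $f$ satisfies (5) with $g$ its right adjoint on each lattice, because
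$$a_*fx\sqsubseteq y\iff f(a_*x)\sqsubseteq y\iff a_*x\sqsubseteq gy.$$
Thus taking points is fully faithful by Lemma 1(b). It is essentially surjective by Lemma 2. ∎

For example, let $\Omega(H)$ be the lattice of subspaces of $H$, with $a_*V=aV$. This is the module of $\underline2$. More generally, by (4), $\mathrm{qPow}(\mathcal X)=\mathrm{qDwn}(\mathcal X,I)$ has module
$$H\longmapsto\prod_{X\in\mathrm{At}(\mathcal X)}\mathbf{FdOS}(X,H).\tag{6}$$

## 4. Commuting quantum families: proof of Theorem A

For an atom $P$ of $\mathcal P$ and $y\in\mathcal Y(H)$, define two points of $\mathcal Y(P\otimes H)$:
$$f_Py=F(j_P\times y),\qquad P\otimes y=\pi(j_P\times y)=y\,(P^*\otimes1_H).$$
By Lemma 1(b), $1\otimes\hom(y,y')\subseteq\hom(f_Py,f_Py')$. The commutation hypothesis gives $f_Pf_Qy=(f_Qf_Py)(\sigma\otimes1)$, and hence
$$\sigma\otimes1\in\hom(f_Pf_Qy,\;f_Qf_Py).\tag{7}$$

Call $y$ *postfixed* if $P\otimes y\sqsubseteq f_Py$ for all $P$, *prefixed* if $f_Py\sqsubseteq P\otimes y$ for all $P$, and *fixed* if both hold. Applying (1) to the function $P^*\otimes1_H$ shows:

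* $y$ is postfixed if and only if $v\otimes1\in\hom(y,f_Py)$ for all $P$ and $v\in P$;
* $y$ is prefixed if and only if $\varphi\otimes1\in\hom(f_Py,y)$ for all $P$ and $\varphi\in P^*$.

**Step 1: joins of postfixed points are postfixed.** Let $z$ be the join of $(y_i,a_i)$, with each $y_i$ postfixed. Then
$$(v\otimes1)a_i=(1\otimes a_i)(v\otimes1)\in\hom(y_i,f_Pz)$$
for every $i$. So $v\otimes1\in\hom(z,f_Pz)$. Dually, meets of prefixed points are prefixed.

**Step 2: the points of $\mathrm{Fix}(F)$.** Equality of functions can be checked on the atoms of their domain. So $\mathrm{Fix}(F)$ exists and consists of the atoms $X$ for which $j_X$ is fixed. By Step 1 and Lemma 1(c), a point is fixed if and only if every atom occurring in it is fixed. Hence the points of $\mathrm{Fix}(F)$ are exactly the fixed points of $\mathcal Y$. The induced order gives them the same hom spaces.

**Step 3: an auxiliary functor.** Let $gy\in\mathcal Y(H)$ be the join of all pairs $(f_Py,\varphi\otimes1)$ with $P$ an atom of $\mathcal P$ and $\varphi\in P^*$. Then $y$ is prefixed if and only if $gy\sqsubseteq y$. For $a\in\hom(y,y')$,
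$$a(\varphi\otimes1)=(\varphi\otimes1)(1\otimes a)\in\hom(f_Py,gy').$$
So $a\in\hom(gy,gy')$, and $g$ is a functor.

Suppose $y$ is postfixed. For an atom $Q$ of $\mathcal P$ and $w\in Q$, we have $1_P\otimes w\otimes1_H\in\hom(f_Py,f_Pf_Qy)$. Composing with (7) gives
$$w\otimes1_P\otimes1_H\in\hom(f_Py,f_Qf_Py).$$
Thus each $f_Py$ is postfixed. By Step 1, so is $gy$.

**Step 4: joins in $\mathrm{Fix}(F)$.** Take a family $(y_i,a_i)$ of fixed points, and let $z_0\in\mathcal Y(H)$ be its join in $\mathcal Y$. Put $z_{\alpha+1}=z_\alpha\vee gz_\alpha$, and take suprema at limit ordinals. All $z_\alpha$ are postfixed by Steps 1 and 3. The increasing sequence stabilizes at some $z$ with $gz\sqsubseteq z$, and this $z$ is fixed.

For any fixed point $w$,
$$\hom(z_\alpha,w)\subseteq\hom(gz_\alpha,gw)\subseteq\hom(gz_\alpha,w).$$
Hence $\hom(z_{\alpha+1},w)=\hom(z_\alpha,w)$. At a limit ordinal the hom space is the intersection of the earlier ones. So $\hom(z,w)=\hom(z_0,w)$, and $z$ is the join of the family in $\mathrm{Fix}(F)$. Proposition 3 finishes the proof. ∎

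**Example.** Let $\mathcal Y$ have module $\Omega^2$, and let $U_1,U_2$ be distinct nonorthogonal lines in $P=\mathbb C^2$. By Lemma 1(b), the maps
$$(V_1,V_2)\mapsto(U_1\otimes V_1,\;U_2\otimes V_2)$$
define a quantum family, which commutes. It sends the classical point $(\mathbb C,\mathbb C)$ to an irreducible point of dimension $2$. It therefore does not factor through any classical parameter set.

## 5. The converse: proof of Theorem B

We use [Dav, Lemma 1]: an incomplete lattice contains a strictly increasing transfinite sequence $(a_\xi)_{\xi<\alpha}$ and a strictly decreasing one $(b_\eta)_{\eta<\beta}$, with $a_\xi<b_\eta$ for all $\xi,\eta$, such that no element lies above every $a_\xi$ and below every $b_\eta$. In a bounded lattice, $\alpha$ and $\beta$ must be nonzero limit ordinals.

The next proof extends Davis's fixpoint-free map to points of all dimensions.

**Proposition 4.** *A quantum lattice $\mathcal Y$ has the fixpoint property if and only if the lattice $\mathcal Y(\mathbb C)$ is complete.*

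*Proof.* If $\mathcal Y(\mathbb C)$ is complete, the classical Knaster–Tarski theorem gives a fixed one-dimensional atom.

Otherwise, choose sequences as above in the bounded lattice $\mathcal Y(\mathbb C)$. Identify $L(\mathbb C,H)$ with $H$. For $x\in\mathcal Y(H)$, $\xi<\alpha$ and $\eta<\beta$, define subspaces of $H$ by
$$U_\xi(x)=\bigcap_{\zeta<\xi}\hom(a_\zeta,x),\qquad N_\eta(x)=\bigcap_{\varphi\in\hom(x,b_\eta)}\ker\varphi ,$$
with $U_0(x)=H$. The spaces $U_\xi(x)$ and $\hom(x,b_\eta)$ decrease with the index. By finite dimensionality they stabilize, say at $U$ and at $\hom(x,b_{\eta_0})$.

We claim that
$$U\subseteq N_{\eta_0}(x).\tag{8}$$
Otherwise there are $v\in\bigcap_\xi\hom(a_\xi,x)$ and $\varphi\in\bigcap_\eta\hom(x,b_\eta)$ with $\varphi(v)=1$. Then $a_\xi\sqsubseteq\varphi_*x\sqsubseteq b_\eta$ for all $\xi,\eta$, a contradiction.

Define $fx$ to be the join of the family
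$$\{(a_\xi,v):v\in U_\xi(x)\}\ \cup\ \{(b_\eta,v):v\in N_\eta(x)\}.\tag{9}$$
We must show that this join exists. If $c\sqsubseteq c'$, the condition imposed by a pair $(c,v)$ follows from the one imposed by $(c',v)$. We use this to discard all but finitely many pairs.

* For each of the finitely many values of $N_\eta(x)$, retain only the least index $\eta$ giving that value.
* Each value of $U_\xi(x)$ other than $U$ is attained at a greatest index, because $U_\lambda(x)=\bigcap_{\xi<\lambda}U_\xi(x)$ at limit ordinals. Retain only these indices.
* The pairs $(a_\xi,v)$ with $v\in U$ are redundant by (8).

Taking a basis at each retained index gives a finite family imposing the same conditions as (9). So $fx$ exists.

If $t\in\hom(x,y)$, then $tU_\xi(x)\subseteq U_\xi(y)$ and $tN_\eta(x)\subseteq N_\eta(y)$. Hence $t\in\hom(fx,fy)$. So $f$ is a functor, and it defines a monotone endomap of $\mathcal Y$.

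Let $x\in\mathcal Y(\mathbb C)$. If $x\not\sqsubseteq b_\eta$ for some $\eta$, then $fx=b_\eta$ for the least such $\eta$. Otherwise there is a least $\xi$ with $a_\xi\not\sqsubseteq x$, and $fx=a_\xi$. In both cases $fx\ne x$.

Finally, suppose $fx=x$ for some $x\in\mathcal Y(H)$. The finite family defining $fx$ is nonempty, because $U_0(x)=H$. Choose a pair $(c,v)$ in it with $c$ greatest, and normalize $v$. Then $v\in\hom(c,fx)$. For each pair $(c',w)$ in that family, $v^\dagger w\in\mathbb C=\hom(c',c)$, so $v^\dagger\in\hom(fx,c)$. Thus
$$v\in E(c,fx)=E(c,x)\subseteq E(fc,fx).$$
It follows that $1=v^\dagger v\in E(fc,c)$, so $fc=c$. This contradicts the previous paragraph. ∎

**The characterization.** For a quantum lattice $\mathcal Y$ and a Hilbert space $P$, consider the system $H\mapsto\mathcal Y(P\otimes H)$ with hom spaces $\{a:1\otimes a\in\hom(x,y)\}$. It has finite joins and meets, computed in $\mathcal Y$ with coefficients $1\otimes a_i$. By Lemma 2 it comes from a quantum lattice. By Lemma 1(b), that lattice has the universal property of $\mathcal Y^P$.

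Proposition 4 now shows that $\mathcal Y^P$ has the fixpoint property if and only if $\mathcal Y(P)$ is complete. If $\mathcal Y$ is a quantum suplattice, this holds for every $P$.

Conversely, suppose it holds for every $\mathbb C^n$. Then every $\mathcal Y(H)$ is complete. Each $a_*$ has a right adjoint, given by the meet of a single pair, so it preserves suprema. Thus the points form a module, and $\mathcal Y$ is a quantum suplattice by Proposition 3.

**Sharpness.** Fix $n$, and put $N=\mathbb C^{n+1}$. We construct a quantum lattice with $\mathcal Y(H)$ complete whenever $\dim H\le n$, but with $\mathcal Y(N)$ incomplete.

For real $t,s$, put $C_{t,s}=\mathbb C1_N$ if $t\le s$, and $C_{t,s}=0$ otherwise. Let $M(H)$ consist of the families $A=(A_t)_{t\in\mathbb R}$ of the form
$$A_t=\{a\in L(N,H): ba\in C_{t,s}\text{ for all }(s,b)\in B\},$$
where $B\subseteq\mathbb R\times L(H,N)$. Put $\hom(A,A')=\{c:cA_t\subseteq A'_t\text{ for all }t\}$.

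These families are closed under intersections and under preimages by maps $a\mapsto ca$. So $M$ has all meets. It also has all joins: the join of $(A^i,c_i)$ is the smallest member of $M(H)$ containing every $c_iA^i$.

The group $G$ of increasing bijections of $\mathbb R$ acts on $M$ by automorphisms, through $(\gamma A)_{\gamma(t)}=A_t$. For finite $S\subset\mathbb Q$, let $G_S$ be the pointwise stabilizer of $S$. Let $\mathcal Y(H)$ consist of the elements of $M(H)$ fixed by some $G_S$. Since joins and meets are unique, this subsystem is closed under finite joins and meets. By Lemma 2 it is a quantum lattice.

If $\dim H\le n$, then $ba$ has rank at most $n$, so $ba\in C_{t,s}$ just means $ba=0$. Every $A\in M(H)$ is then independent of $t$. Hence $\mathcal Y(H)=M(H)$ is complete.

For $r\in\mathbb R$, put $e_r=(C_{t,r})_t\in M(N)$. Then $e_r\sqsubseteq e_s$ if and only if $r\le s$, and $\gamma e_r=e_{\gamma(r)}$. In particular, $e_q\in\mathcal Y(N)$ for rational $q$.

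Suppose $\{e_q:q\in\mathbb Q,\ q<\sqrt2\}$ has a supremum $z$ in $\mathcal Y(N)$, fixed by $G_S$. Choose rationals $q<\sqrt2<q'$ in one component of $\mathbb R\setminus S$, and choose $\gamma\in G_S$ with $\gamma(q)>q'$. Then
$$e_{\gamma(q)}\sqsubseteq\gamma z=z\sqsubseteq e_{q'},$$
a contradiction. This completes the proof of Theorem B. ∎

## 6. The trichotomy: proof of Theorem C

The order on a single atom is an *antisymmetric* algebra, that is, a unital subalgebra $A\subseteq L(H)$ with $A\cap A^\dagger=\mathbb C1$ (see [KLM, W]). The proof of the next lemma is a linear-algebra form of the standard moment-map bound on the codimension of an orbit of a compact group.

**Lemma 5.** *If $A\subseteq L(H)$ is antisymmetric and $\dim H=d$, then $A+A^\dagger$ has codimension at least $d-1$.*

*Proof.* Give $L(H)$ the Hilbert–Schmidt inner product. Let $\Pi$ be the orthogonal projection onto $A$, and let $\lambda_s$ denote left multiplication by $s$, so that $\lambda_s^\dagger=\lambda_{s^\dagger}$. There is a Hermitian $\mu\in L(H)$ with
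$$\operatorname{tr}(\mu s)=\operatorname{Tr}(\Pi\lambda_s\Pi)\quad\text{for all }s\in L(H).$$

Suppose $t=a+a^\dagger$, with $a\in A$, commutes with $\mu$. Then
$$0=\operatorname{tr}(\mu(ta-at))=\operatorname{tr}(\mu(a^\dagger a-aa^\dagger))=\|\lambda_a\Pi\|_2^2-\|\lambda_a^\dagger\Pi\|_2^2.$$
Since $A$ is an algebra, $\lambda_a\Pi=\Pi\lambda_a\Pi$, which has the same norm as $\Pi\lambda_a^\dagger\Pi$. The last expression therefore equals $-\|(1-\Pi)\lambda_a^\dagger\Pi\|_2^2$. So $a^\dagger A\subseteq A$, which gives $a^\dagger\in A$. Thus $t$ is scalar.

The Hermitian operators commuting with $\mu$ form a real space of dimension at least $d$. We have shown that it meets the Hermitian part $\{a+a^\dagger:a\in A\}$ of $A+A^\dagger$ only in $\mathbb R1$. The bound follows. ∎

**Proposition 6.** *Let a quantum suplattice $\mathcal Y$ have an atom $H$ of dimension $d\ge2$. To each tuple $T=(T_1,\dots,T_{d-1})$ of Hermitian contractions on a space $K$, one can assign a point $x_T\in\mathcal Y(K\otimes H)$ so that*
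$$E(x_T,x_{T'})=\{k\otimes1: kT_i=T_i'k\text{ for all }i\}.$$

*Proof.* Let $A=\hom(j_H,j_H)$, and let $A_0$ be its traceless part. By antisymmetry, the addition map
$$\mathbb C1\oplus A_0\oplus A_0^\dagger\longrightarrow L(H)$$
is injective. It is therefore bounded below by some $\delta>0$, for the Hilbert direct sum of the Hilbert–Schmidt norms. The same bound holds after tensoring with any Hilbert space.

Fix $0<\varepsilon<\min(1,\delta/2)$. By Lemma 5, choose linearly independent Hermitian operators $w_1,\dots,w_{d-1}$ orthogonal to $A+A^\dagger$, with $\sum_i\|w_i\|\le\varepsilon$. Put
$$\widehat T=\sum_iT_i\otimes w_i,\qquad g_T=(1+\widehat T)^{1/2},\qquad x_T=(g_T)_*(K\otimes j_H),$$
where $K\otimes j_H=j_H(K^*\otimes1)$ as in Section 4.

We have $\hom(K\otimes j_H,K'\otimes j_H)=L(K,K')\otimes A$. By (2), an operator $u$ lies in $E(x_T,x_{T'})$ exactly when
$$u=g_{T'}\,b\,g_T^{-1}=g_{T'}^{-1}\,c\,g_T$$
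for some $b\in L(K,K')\otimes A$ and $c\in L(K,K')\otimes A^\dagger$. In that case $(1+\widehat{T'})b=c(1+\widehat T)$.

Write $b=b_0+b_1$ and $c=c_0+c_1$, where $b_0,c_0\in L(K,K')\otimes1$, $b_1\in L(K,K')\otimes A_0$ and $c_1\in L(K,K')\otimes A_0^\dagger$. Then
$$(b_0-c_0)+b_1-c_1=(c_0\widehat T-\widehat{T'}b_0)+(c_1\widehat T-\widehat{T'}b_1).\tag{10}$$
The orthogonal projection onto $L(K,K')\otimes(A+A^\dagger)$ fixes the left side and kills the first bracket on the right. With $\rho^2=\|b_0-c_0\|_2^2+\|b_1\|_2^2+\|c_1\|_2^2$, we obtain
$$\delta\rho\le\varepsilon(\|b_1\|_2+\|c_1\|_2)\le2\varepsilon\rho.$$
Hence $\rho=0$, and $b=c=k\otimes1$ for some $k$. By (10) and the independence of the $w_i$, we have $kT_i=T_i'k$ for all $i$.

For any $k$ with this property, functional calculus gives $(k\otimes1)g_T=g_{T'}(k\otimes1)$. This shows both that $u=k\otimes1$ and that every such $k\otimes1$ lies in $E(x_T,x_{T'})$. ∎

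**Counting atoms.** Suppose an atom $X$ occurs in an irreducible point $y$. The coisometry $a\in E(y,j_X)$ of Lemma 1(c) is then unitary, since $a^\dagger a\in E(y,y)$. So $X$ has the dimension of $y$. If $X$ also occurs in an irreducible point $y'$, then $E(y,y')\ne0$.

If $\mathcal Y$ has an atom of dimension $2$, apply Proposition 6 with $K=\mathbb C$ and $T_1\in[-1,1]$. This gives $2^{\aleph_0}$ distinct atoms of dimension $2$.

If $\mathcal Y$ has an atom of dimension $d\ge3$, take $K=\mathbb C^m$. Let $T_1$ be diagonal with distinct eigenvalues in $[-1,1]$, let every entry of $T_2$ be $1/m$, and let the other $T_i$ vanish. Only scalars commute with this tuple, so $x_T$ is irreducible. Tuples with different spectra of $T_1$ are not unitarily equivalent, so the corresponding spaces $E(x_T,x_{T'})$ vanish. This gives $2^{\aleph_0}$ distinct atoms of dimension $md$.

**The classical case.** If all atoms are one-dimensional, then $\mathcal Y\cong\underline L$ for the complete lattice $L=\mathcal Y(\mathbb C)$. Suppose $c_1,c_2\in L$ are incomparable. Choose a nonorthogonal basis $v_1,v_2$ of $\mathbb C^2$, with dual basis $\varphi_1,\varphi_2$. Let $x$ be the join of $(c_1,v_1)$ and $(c_2,v_2)$.

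Then $v_i\in\hom(c_i,x)$ and $\varphi_i\in\hom(x,c_i)$. For $t\in\hom(x,x)$ and $i\ne j$, we get $\varphi_jtv_i\in\hom(c_i,c_j)=0$. So $v_1$ and $v_2$ are eigenvectors of $t$. Since they are not orthogonal, every Hermitian such $t$ is scalar. Thus $x$ is irreducible, and $\mathcal Y$ has a two-dimensional atom, a contradiction. So $L$ is a chain, and the trichotomy is proved.

**Every complete chain occurs.** Let $L$ be a complete chain. A point $x\in\underline L(H)$ is an orthogonal decomposition $H^*=\bigoplus_{c\in L}x_c$, with zero summands allowed, and
$$\hom(x,c)=\bigoplus_{c'\le c}x_{c'}.$$
The map $c\mapsto\hom(x,c)$ sends arbitrary infima to intersections. For a family $(x_i,a_i)$ with $a_i:H_i\to H$, the same is therefore true of
$$V_c=\{\varphi\in H^*:\varphi a_i\in\hom(x_i,c)\text{ for all }i\}.$$

The spaces $V_c$ form a finite chain ending in $H^*$, and each value is attained at a least element of $L$. Call these elements $c_1<\dots<c_r$. Put $z_{c_1}=V_{c_1}$ and $z_{c_k}=V_{c_k}\ominus V_{c_{k-1}}$ for $k>1$, with all other summands zero. Then $\hom(z,c)=V_c$ for all $c$. This is the join condition for targets that are atoms. It extends to all targets, since every point is a meet of atoms by Lemma 1(c). So $\underline L$ is a quantum suplattice.

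**The remaining claims.** In the module $\Omega^r$, a point is an $r$-tuple of subspaces, and $E(x,x)$ is the commutant of their projections. Irreducible pairs of projections exist exactly in dimensions $1$ and $2$ [H], so $\Omega^2$ is in case 2. Three independent, pairwise nonorthogonal lines in $\mathbb C^3$ form an irreducible triple, so $\Omega^3$ is in case 3.

Finally, let $L$ be any complete lattice. Using the tensor product of suplattices, $H\mapsto L\otimes\Omega(H)$ is a $\mathbf{Sup}$-enriched functor whose value at $\mathbb C$ is $L\otimes2\cong L$. By Proposition 3 it is the module of a quantum suplattice whose one-dimensional atoms form $L$. ∎

## 7. Duality: proof of Theorem D

The equivalence of categories is Proposition 3.

We use Day's theorem [D1]. If $\mathcal V$ is complete, cocomplete and symmetric monoidal closed, and $\mathcal A$ is an essentially small symmetric monoidal $\mathcal V$-category, then $[\mathcal A,\mathcal V]$ is symmetric monoidal closed under convolution. For $\mathcal V=\mathbf{Sup}$ and $\mathcal A=\mathbf{FdOS}$, this structure has the following description.

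* Maps $M\boxtimes N\to Q$ are families $M(H)\times N(K)\to Q(H\otimes K)$ that are natural in $H,K$ and preserve suprema in each variable.
* The unit is $\mathbf{FdOS}(\mathbb C,-)=\Omega$.
* The internal hom $[M,N](H)$ is the lattice of module maps $M\to N(H\otimes-)$.
* $\mathbf{FdOS}(H,-)\boxtimes\mathbf{FdOS}(K,-)\cong\mathbf{FdOS}(H\otimes K,-)$.

Products of modules are also coproducts, and $\boxtimes$ preserves coproducts in each variable. So (6) gives the stated formula for power sets. It remains to prove that $\Omega$ is dualizing.

For a module $M$, let $M^*(H)$ be $M(H^*)$ with the reverse order. Let $a$ act by the right adjoint $(a^{\mathsf t})^*$, where $a^{\mathsf t}$ is the transpose. Then
$$\hom_{M^*}(z,z')=\hom_M(z',z)^{\mathsf t}.\tag{11}$$
So $M^*$ is a module, and $M^{**}\cong M$ canonically. If $M$ is the module of $\mathcal X$, then (11) and the construction in Lemma 2 show that $M^*$ is the module of $\mathcal X^*$, the quantum poset with dual atoms and transposed order.

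Identify $L(K,H^*)$ with $(H\otimes K)^*$. For $z\in M^*(H)$ and $x\in M(K)$, let
$$e_M(z,x)\subseteq H\otimes K$$
be the annihilator of $\hom_M(x,z)$. We claim that $z\mapsto e_M(z,-)$ is an isomorphism $M^*\to[M,\Omega]$.

Taking annihilators, a module map $M\to\Omega(H\otimes-)$ is the same as a choice of subspaces $\Phi(x)\subseteq L(K,H^*)$, for $x\in M(K)$, such that
$$\Phi\Big(\bigvee_i x_i\Big)=\bigcap_i\Phi(x_i),\qquad \Phi(b_*x)=\{t:tb\in\Phi(x)\}.\tag{12}$$
Each $\hom_M(-,z)$ satisfies (12).

Conversely, given $\Phi$, let $z\in M(H^*)$ be the supremum of all $t_*x$ with $t\in\Phi(x)$. Then $\Phi(x)\subseteq\hom_M(x,z)$, and (12) gives $1\in\Phi(z)$. If $t_*x\sqsubseteq z$, then $1\in\Phi(z)\subseteq\Phi(t_*x)$, so $t\in\Phi(x)$. Thus $\Phi=\hom_M(-,z)$.

We have $z\sqsubseteq z'$ in $M$ if and only if $\hom_M(-,z)\subseteq\hom_M(-,z')$. Annihilators reverse inclusion, so we obtain an order isomorphism $M^*(H)\to[M,\Omega](H)$. It is natural in $H$, because
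$$\hom_M(x,(a^{\mathsf t})^*z)=\{t:a^{\mathsf t}t\in\hom_M(x,z)\}$$
is the annihilator of $(a\otimes1)e_M(z,x)$. This proves the claim.

Thus $e_M$ defines a map $M^*\boxtimes M\to\Omega$ whose transpose $M^*\to[M,\Omega]$ is invertible. By (11), $e_{M^*}(x,z)$ is the flip of $e_M(z,x)$. The claim applied to $M^*$ therefore shows that the other transpose $M\to[M^*,\Omega]$ is also invertible.

That transpose is the canonical map $M\to[[M,\Omega],\Omega]$ followed by the isomorphism $[[M,\Omega],\Omega]\to[M^*,\Omega]$. Hence the canonical map is invertible for every $M$, and $\mathbf{qSup}$ is ∗-autonomous. ∎
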